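\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,bm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cs}{{\mathcal S}}
\newcommand{\dee}{\partial}
\newcommand{\w}{\wedge}
\newcommand{\FF}{\bm{F}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The Fantappi\`e transform]{The Fantappi\`e transform: quasidisc sections, dual Bergman spaces, and the invariant $\beta$}
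\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact strongly $\C$-convex hypersurface $\cs\subset\CP^n$, $n\ge2$, carries a second-order projective invariant with maximum $\beta<1$. We show that this one number controls the global geometry and function theory of the domain bounded by $\cs$. Every section of the domain by a complex line admits a $\frac{1+\beta}{1-\beta}$-quasiconformal reflection. The Fantappi\`e transform identifies the dual of the Bergman space with the Bergman space of the projective dual domain, with distortion bounded above in terms of $n$ and $\beta$ alone and below by $(1-\beta^2)^{-1/4}$. This duality extends to a class of domains with no boundary smoothness. In contrast, the area of $\cs$, and the norm of its Leray transform with respect to surface measure, can tend to infinity while $\beta$ stays away from $1$.
\end{abstract}

\maketitle

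\section{Introduction}\label{S:Intro}

Let $\cs\subset\CP^n$, $n\ge2$, be a smooth compact strongly $\C$-convex hypersurface, and let $\Omega$ be the domain on its $\C$-convex side. At each $p\in\cs$, a projective change of coordinates makes $\cs$ agree to second order with a model
\begin{equation}\label{E:Model}
\im\zeta_n=\sum_{j=1}^{n-1}\big(|\zeta_j|^2+\beta_j(p)\re\zeta_j^2\big),\qquad 0\le\beta_j(p)<1.
\end{equation}
The numbers $\beta_j(p)$ are projective invariants \cite{Bar16}. Set
\[
\beta(p)=\max_j\beta_j(p),\qquad \beta_\cs=\max_{p\in\cs}\beta(p).
\]
The number $\beta_\cs$ is a ratio of curvatures. It gives no upper or lower bound for the curvatures themselves. This paper asks what it nevertheless says about $\Omega$ in the large.

The question comes from projective duality. The hyperplanes that miss $\overline\Omega$ form the \emph{dual domain} $E$. Choose affine coordinates in which $\Omega$ is bounded and contains $0$, and identify $w\in\C^n$ with the hyperplane $\{z\cdot w=1\}$, where $z\cdot w=\sum z_jw_j$. Let $A^2(\Omega)$ be the Bergman space. The \emph{Fantappi\`e transform} of a functional $\mu\in A^2(\Omega)'$ is
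\begin{equation}\label{E:Fant}
\FF\mu(w)=\frac{n!}{\pi^n}\,\mu\left(\frac1{(1-z\cdot w)^{n+1}}\right),\qquad w\in E.
\end{equation}
It does not depend on the choice of coordinates (Section \ref{SS:Invariance}), and it is unitary when $\Omega$ is a ball. Our main result is the following.

\begin{theorem}\label{T:Main}
The transform $\FF$ is an isomorphism of $A^2(\Omega)'$ onto $A^2(E)$, with $\norm{\FF}\le1$ and
\begin{equation}\label{E:Main}
\max_{p\in\cs}\ \prod_{j=1}^{n-1}\frac1{\sqrt[4]{1-\beta_j(p)^2}}\ \le\ \norm{\FF^{-1}}\ \le\ C(n,\beta_\cs).
\end{equation}
Here $C(n,\cdot)$ is a finite increasing function on $[0,1)$ that depends only on $n$.
\end{theorem}

Thus the duality between $A^2(\Omega)$ and $A^2(E)$ is uniformly efficient on a family of hypersurfaces if and only if $\beta$ stays away from $1$ on that family. No smoothness norm, diameter or modulus of convexity enters.

The passage from local to global is made by the next theorem. A Jordan domain in the Riemann sphere is a \emph{$K$-quasidisc} if there is a $K$-quasiconformal reflection in its boundary.

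\begin{theorem}\label{T:Sections}
Every nonempty intersection of $\Omega$, or of $E$, with a complex projective line is a $K$-quasidisc with
\[
K=\frac{1+\beta_\cs}{1-\beta_\cs}.
\]
\end{theorem}

This conclusion makes sense without any smoothness, and it is all that the upper bound in \eqref{E:Main} uses. For a set $X$ in projective space, let $X^*$ be the set of hyperplanes disjoint from $X$.

\begin{definition}\label{D:Quasiball}
A nonempty open set $\Omega\subset\CP^n$ is a \emph{$K$-quasiball} if $E=\operatorname{int}\Omega^*$ is nonempty, $\Omega=\operatorname{int}E^*$, and every nonempty intersection of $\Omega$ or $E$ with a complex line is a $K$-quasidisc.
\end{definition}

\begin{theorem}\label{T:Quasiball}
Let $n\ge1$ and let $\Omega\subset\CP^n$ be a $K$-quasiball. Then $\FF\colon A^2(\Omega)'\to A^2(E)$ is an isomorphism, $\norm{\FF}\le1$, and $\norm{\FF^{-1}}$ is bounded in terms of $n$ and $K$.
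\end{theorem}

The domains bounded by the models \eqref{E:Model} are quasiballs, although their boundaries in $\CP^n$ are in general not $C^1$. Their sections are half-planes and ellipses of bounded eccentricity, and their duals have the same form.

The Hardy space counterpart of $\norm{\FF^{-1}}$ is the norm of the Leray transform
\[
\bm L_\cs f(z)=\frac1{(2\pi i)^n}\int_\cs f(\zeta)\,\frac{\dee\rho\w(\bar\dee\dee\rho)^{n-1}}{\big(\dee\rho(\zeta)\cdot(\zeta-z)\big)^n},
\]
where $\rho$ is a defining function. Barrett \cite{Bar16} showed that this norm measures the efficiency of the pairing between the Hardy spaces of $\Omega$ and $E$. Barrett and Edholm \cite{BE20} found the value $(1-\beta^2)^{-1/4}$ on the models \eqref{E:Model} in $\C^2$, and conjectured that $\beta$ determines the essential norm in general. Further models are treated in \cite{BE24,ES}. Lanzani and Stein \cite{LS14} proved that $\bm L_\cs$ is bounded with respect to surface measure, with a bound depending on the $C^{1,1}$ norm and the convexity constants of $\cs$. For that measure, the analogue of Theorem \ref{T:Main} is false.

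\begin{theorem}\label{T:Leray}
There are $\beta_*<1$ and smooth compact strongly $\C$-convex hypersurfaces $\cs_k\subset\{\frac12<|z|<2\}\subset\C^2$, enclosing the origin, such that $\beta_{\cs_k}\le\beta_*$, while the area of $\cs_k$ and the norm of $\bm L_{\cs_k}$ on $L^2$ of surface measure both tend to infinity.
\end{theorem}

Taken together, these results resemble the planar situation. There the Cauchy integral needs control of length, while Bergman space duality holds on every quasidisc.

The duality of Martineau and Aizenberg identifies all analytic functionals on a $\C$-convex domain with holomorphic functions on its dual; see \cite{APS}. It carries no $L^2$ estimates. For $n=1$, Theorem \ref{T:Quasiball} is known. It rests on Bers' reproducing formula \cite{Bers} and is due to Merenkov \cite{Mer} and to Napalkov and Yulmukhametov \cite{NY}. For $n\ge2$, Chatterjee \cite{Cha} proved that $\FF$ is an isomorphism on strongly convex domains, with constants depending on the domain, and showed that this fails for some convex domains. Hardy spaces of strongly convex domains were treated by Lindholm \cite{Lin}. For Hartogs domains $\{|z_1|^2<u(z_2)\}$ and the line $z_1=0$, Theorem \ref{T:Sections} reduces to Epstein's extension \cite{Eps} of the Ahlfors--Weill theorem. We use Lempert's stationary discs \cite{Lem81,Lem84} to carry Epstein's inequality to an arbitrary section of an arbitrary domain. Our inversion of $\FF$ is a quantitative form of Andersson's method of local sections \cite{And}, combined with the Kergin functionals of \cite[Chapter 3]{APS}.

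Some questions are not settled here. We do not find the best constant $C(n,\beta)$, nor a converse to Theorem \ref{T:Quasiball} for rough domains. Theorem \ref{T:Leray} concerns surface measure and says nothing about Barrett's projectively invariant measure.

Section \ref{S:Background} collects the results we quote. Section \ref{S:Fant} proves that $\FF$ is a contraction and gives the lower bound in \eqref{E:Main}. Theorem \ref{T:Sections} is proved in Section \ref{S:Sections}. Section \ref{S:Frames} constructs uniform projective coordinates on a quasiball, and these are used in Section \ref{S:Inversion} to prove Theorems \ref{T:Quasiball} and \ref{T:Main}. Section \ref{S:Leray} contains the proof of Theorem \ref{T:Leray}.

\section{Background}\label{S:Background}

We write $\D$ for the unit disc and $B_r$ for the open ball of radius $r$ about $0$ in $\C^n$.

\subsection{Strong $\C$-convexity}\label{SS:Convexity}
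For a complex tangent vector $v$ at $p\in\cs$, put
\[
H(v)=\sum\rho_{j\bar k}(p)v_j\bar v_k,\qquad Q(v)=\sum\rho_{jk}(p)v_jv_k.
\]
Strong $\C$-convexity means that $|Q(v)|<H(v)$ for $v\neq0$, and $\beta(p)$ is the maximum of $|Q|/H$. We use the following facts from \cite[Section 2.5]{APS} and \cite[Sections 5, 6]{Bar16}. A compact strongly $\C$-convex hypersurface lies in an affine chart. Every nonempty section of $\Omega$ by a complex line is connected and simply connected, and
\begin{equation}\label{E:Quadratic}
|\dee\rho(p)\cdot(p-z)|\ge c_\cs|p-z|^2,\qquad p\in\cs,\ z\in\overline\Omega,
\end{equation}
with $c_\cs>0$. The complex tangent hyperplanes of $\cs$ form a smooth compact strongly $\C$-convex hypersurface $\cs_{\sf dual}$, which bounds $E$. The resulting map $\cs\to\cs_{\sf dual}$ is a diffeomorphism, whose inverse is the same map for $\cs_{\sf dual}$. Finally, $\Omega^*=\overline E$ and $E^*=\overline\Omega$.

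For $0\le b<1$, let $\Sigma_b$ be the closed convex sector $\{t\in\C:\re t\ge0,\ |\im t|\le b|t|\}$. A circle with center $h$ and radius $r$ lies in some rotation of $\Sigma_b$ exactly when $r\le b|h|$. Replacing $v$ by $e^{i\theta}v$ moves $H(v)+Q(v)$ around a circle with center $H(v)$ and radius $|Q(v)|$. Hence
\begin{equation}\label{E:Sector}
\beta(p)\le b\iff\text{the values of $H+Q$ lie in some rotation of $\Sigma_b$},
\end{equation}
and in that case they lie in $\Sigma_b$ itself.

\begin{lemma}\label{L:DualBeta}
$\beta_{\cs_{\sf dual}}=\beta_\cs$.
\end{lemma}

\begin{proof}
Let $Z$ and $W$ be local homogeneous coordinates for the points of $\cs$ and for their tangent hyperplanes, so that $W\cdot Z=0$. A real tangent vector $\xi$ is complex tangent to $\cs$ when $W\cdot dZ(\xi)=0$. Its image is complex tangent to $\cs_{\sf dual}$ when $dW(\xi)\cdot Z=0$. These two conditions are equivalent. On such vectors, rescaling $Z$ and $W$ multiplies the quadratic form $dW(\xi)\cdot dZ(\xi)$ by a nonzero constant. For $Z=(1,\zeta)$ and $W=(-\dee\rho\cdot\zeta,\dee\rho)$ this form is $H+Q$. It is symmetric in $Z$ and $W$, so \eqref{E:Sector} gives the claim.
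\end{proof}

\subsection{Quasidiscs}
A bounded $K$-quasidisc $D\subset\C$ of diameter $d$ has the following standard properties, with constants depending only on $K$; see \cite{GH}.
\begin{enumerate}[\upshape(Q1)]
\item The area of $D$ is at least $cd^2$.
\item The points of $D$ within $\epsilon d$ of $bD$ have area at most $\eta(\epsilon)d^2$, where $\eta(\epsilon)$ decreases to $0$ with $\epsilon$.
\item Two points of $D$ at distance at least $\epsilon d$ from $bD$ can be joined in $D$ by a path of length at most $Cd$ that stays at distance at least $c\epsilon d$ from $bD$.
\end{enumerate}

\subsection{Stationary discs}\label{SS:Lempert}
Suppose that $\cs\subset\C^2$ is real-analytic. A \emph{stationary pair} consists of maps $\varphi,\psi$ into $\C^2$, holomorphic near $\overline\D$, such that $\varphi(\D)\subset\Omega$, $\varphi(b\D)\subset\cs$, and
\begin{equation}\label{E:Stationary}
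\psi\cdot\varphi'=1,\qquad \psi(t)=t\,P(t)\,\dee\rho(\varphi(t))\ \text{ for }|t|=1,\ \text{ with }P>0.
\end{equation}
If $(\varphi,\psi)$ is stationary, so is $\big(\varphi(e^{i\theta}t),e^{-i\theta}\psi(e^{i\theta}t)\big)$. The next theorem is due to Lempert \cite{Lem81,Lem84}; a detailed account for strongly $\C$-convex domains is \cite{KW}.

\begin{theorem}\label{T:Lempert}
For each $z\in\Omega$ and $v\neq0$ there is exactly one stationary pair with $\varphi(0)=z$ and $\varphi'(0)$ a positive multiple of $v$. As an element of $C^1(\overline\D)$ it depends smoothly on $(z,v)$. For any stationary pair and any $z\in\Omega$, the function $t\mapsto\psi(t)\cdot(z-\varphi(t))$ has exactly one zero in $\D$, counted with multiplicity.
\end{theorem}

\section{The Fantappi\`e transform}\label{S:Fant}

\subsection{Projective invariance}\label{SS:Invariance}
Write $Z=(1,z)$ as a column and $W=(1,-w)$ as a row, so that $W\cdot Z=1-z\cdot w$. A matrix $A\in SL(n+1,\C)$ defines new coordinates $x$ and $y$ by
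\begin{equation}\label{E:Frame}
Z=s\,A(1,x),\qquad W=s'\,W(y),\qquad\text{where }W(y):=(1,-y)A^{-1}.
\end{equation}
Here $s$ and $s'$ are scalar functions. We have $1-z\cdot w=ss'(1-x\cdot y)$, and the holomorphic volume forms satisfy $dz=s^{n+1}dx$ and $dw=s'^{\,n+1}dy$. Multiplication by $s^{n+1}$ and by $s'^{\,n+1}$ therefore gives isometries between the old and new Bergman spaces, and these isometries intertwine $\FF$. In the new coordinates, $\FF\mu$ is the function
\begin{equation}\label{E:NewF}
y\mapsto\frac{n!}{\pi^n}\,\mu\big((W(y)\cdot Z)^{-n-1}\big).
\end{equation}

\subsection{The transform is a contraction}
Each $\mu\in A^2(\Omega)'$ is integration against some $g\in L^2(\Omega)$ with $\norm g=\norm\mu$. So the bound $\norm\FF\le1$ is contained in the following statement. It is a form of the Plancherel theorem for the complex Radon transform \cite{GGV}.

\begin{proposition}\label{P:Contraction}
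Let $\Omega\subset\C^n$ be a bounded open set containing $0$, and let $E=\operatorname{int}\Omega^*$. For $g\in L^2(\Omega)$, the function
\[
\bm Tg(w)=\frac{n!}{\pi^n}\int_\Omega\frac{g(z)\,dV(z)}{(1-z\cdot w)^{n+1}}
\]
satisfies $\norm{\bm Tg}_{L^2(E)}\le\norm g_{L^2(\Omega)}$.
\end{proposition}

\begin{proof}
We may assume that $g\in C_c^\infty(\Omega)$. Put $\hat g(\xi)=\int g(z)e^{-2i\re z\cdot\xi}dV$, so that $\norm{\hat g}=\pi^n\norm g$. For a unit vector $\theta$, let $g_\theta$ be the density of the push-forward of $g\,dV$ under $z\mapsto z\cdot\theta$. Its Fourier transform is $t\mapsto\hat g(t\theta)$. Let $d\theta$ be surface measure on the unit sphere divided by $2\pi$. Then $dV=|t|^{2n-2}dA(t)\,d\theta$ at the point $t\theta$, and so
\begin{equation}\label{E:Radon}
\int\norm{\dee^{n-1}g_\theta}^2_{L^2(\C)}d\theta=\pi^{-2}\norm{\hat g}^2=\pi^{2n-2}\norm g^2.
\end{equation}
If $w=\theta/\lambda\in E$, then $\lambda\notin\supp g_\theta$. Integrating by parts,
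\[
\bm Tg(\theta/\lambda)=\frac{n!\,\lambda^{n+1}}{\pi^n}\int_\C\frac{g_\theta(t)\,dA(t)}{(\lambda-t)^{n+1}}
=\pm\frac{\lambda^{n+1}}{\pi^{n-1}}\,\bm B(\dee^{n-1}g_\theta)(\lambda),
\]
where $\bm B$ is the Beurling transform, an isometry of $L^2(\C)$. Since $dV(w)=|\lambda|^{-2n-2}dA(\lambda)\,d\theta$, the claim follows from \eqref{E:Radon}.
\end{proof}

\subsection{The lower bound}
Let $\delta_z$ be evaluation at $z$, and let $k_\Omega(z)=\norm{\delta_z}^2$ be the Bergman kernel on the diagonal. Put $v_n=\pi^n/n!$ and
\[
\Omega^*_z=\{w\in\C^n:\ w\cdot(\zeta-z)\ne1\text{ for all }\zeta\in\Omega\}.
\]
Moving the origin to $z$, we see that
\begin{equation}\label{E:Ratio}
\norm{\FF^{-1}}^2\ \ge\ \frac{\norm{\delta_z}^2}{\norm{\FF\delta_z}^2}=\frac{v_n^2\,k_\Omega(z)}{\vol\Omega_z^*}=:r(\Omega,z).
\end{equation}
The ratio $r$ is projectively invariant, and it equals $1$ for a ball.

\begin{proposition}\label{P:Lower}
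For each $p\in\cs$, we have $\norm{\FF^{-1}}^2\ge\prod_j(1-\beta_j(p)^2)^{-1/2}$.
\end{proposition}

\begin{proof}
Write $z=(z',z_n)$ and $\Phi(z')=\sum_j(|z_j|^2+\beta_j\re z_j^2)$, with $\beta_j=\beta_j(p)$. Choose affine coordinates centered at $p$ in which the dilates $\Omega_t=\{(z'/t,z_n/t^2):z\in\Omega\}$ converge, as $t\to0$, to $\Omega_0=\{\re z_n>\Phi(z')\}$. Let $e=(0,1)$.

By H\"ormander's asymptotic formula \cite[Theorem 3.5.1]{Hor}, $k_{\Omega_t}(e)\to k_{\Omega_0}(e)$. Every compact subset of $\Omega_0$ lies in $\Omega_t$ for small $t$. So the compact sets $(\Omega_t)^*_e$ eventually lie in any given neighborhood of $(\Omega_0)^*_e$. It follows from \eqref{E:Ratio} that $\norm{\FF^{-1}}^2\ge r(\Omega_0,e)$.

The shear $z_n\mapsto z_n-\sum\beta_jz_j^2$ fixes $e$ and has Jacobian $1$, so $k_{\Omega_0}(e)$ is independent of the $\beta_j$. Apart from the hyperplane at infinity, the hyperplanes missing $\Omega_0$ are $\{z_n+y_n=2z'\cdot y'\}$ with
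\[
\re y_n\ \ge\ \Phi^*(y'):=\sum_j\Big(\frac{(\re y_j)^2}{1+\beta_j}+\frac{(\im y_j)^2}{1-\beta_j}\Big).
\]
Such a hyperplane corresponds to $w=(2y',-1)/(1+y_n)$. Thus $\vol(\Omega_0)^*_e$ is a dimensional constant times
\[
\int_{\re y_n\ge\Phi^*(y')}|1+y_n|^{-2n-2}\,dV(y).
\]
A real-linear change of $y'$ shows that this integral is $\prod_j(1-\beta_j^2)^{1/2}$ times its value when all $\beta_j$ vanish. In that case $\Omega_0$ is projectively a ball, and $r=1$.
\end{proof}

\section{Sections by complex lines}\label{S:Sections}

Until Section \ref{SS:ProofSections} we assume that $n=2$ and that $\cs$ is real-analytic. We write $b=\beta_\cs$.

\subsection{Variations of stationary discs}
The condition \eqref{E:Sector} passes from the boundary of a stationary disc to its center.

\begin{lemma}\label{L:Variation}
Let $(\varphi_s,\psi_s)$ be a smooth family of stationary pairs, with $s$ real, and let a dot denote $d/ds$ at $s=0$. Suppose that $\psi(0)\cdot\dot\varphi(0)=0$. Then there is a real number $\gamma$ such that
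\[
v=\dot\varphi-i\gamma t\varphi'\quad\text{satisfies}\quad\psi\cdot v\equiv0.
\]
Put $v^*=\dot\psi-i\gamma t\psi'$, and suppose also that $v^*(0)\cdot v(0)=0$. Then the number
\[
\Gamma=(v^*\cdot v)'(0)
\]
lies in $\Sigma_b$, and $\Gamma=0$ only if $v\equiv0$.
\end{lemma}

\begin{proof}
The function $\psi\cdot\dot\varphi/t$ is holomorphic in $\D$. On the circle it equals $P\,\dee\rho\cdot\dot\varphi$, which is purely imaginary because $\rho\circ\varphi_s=0$ there. So it is a constant $i\gamma$. Since $\psi\cdot\varphi'=1$, we get $\psi\cdot v\equiv0$. In particular $v(t)$ is complex tangent to $\cs$ when $|t|=1$.

The vectors $v(t)$ and $v^*(t)$ are the $s$-derivatives of $\varphi_s(e^{-i\gamma s}t)$ and $\psi_s(e^{-i\gamma s}t)$. Differentiate the second equation of \eqref{E:Stationary} along this path and pair the result with $v$. The term in which the derivative falls on the scalar factor drops out, because $\dee\rho\cdot v=0$. We obtain
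\[
\frac{v^*\cdot v}{t}=P\,\big(H(v)+Q(v)\big)\in\Sigma_b\qquad\text{for }|t|=1.
\]
The left side is holomorphic in $\D$, so $\Gamma$ is its mean value. The sector $\Sigma_b$ is convex, and $\re(H+Q)$ is positive definite. Both claims follow.
\end{proof}

\begin{lemma}\label{L:Gauss}
For fixed $\varphi(0)=z$, the map $[\varphi'(0)]\mapsto[\psi(0)]$ is a diffeomorphism of $\CP^1$.
\end{lemma}

\begin{proof}
Take a variation with $\dot\varphi(0)=0$ and $\dot\psi(0)$ proportional to $\psi(0)$. Then $v(0)=0$ and $\Gamma=\dot\psi(0)\cdot v'(0)$. Differentiating $\psi\cdot v\equiv0$ gives $\psi(0)\cdot v'(0)=0$, so $\Gamma=0$. By Lemma \ref{L:Variation}, $v\equiv0$, and hence $\dot\varphi'(0)=i\gamma\varphi'(0)$. So the map has injective differential. A local diffeomorphism of the sphere is a diffeomorphism.
\end{proof}

\subsection{The reflection}
Suppose that the line $\{z_1=0\}$ meets $\Omega$, and let $D=\{x\in\C:(0,x)\in\Omega\}$. By \eqref{E:Quadratic} the line is nowhere tangent to $\cs$, so $D$ is a smoothly bounded Jordan domain. By Lemma \ref{L:Gauss} and the implicit function theorem, for each $x\in D$ there is a unique stationary pair with
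\[
\varphi(0)=(0,x),\qquad\psi(0)=(c,0),\qquad c=c(x)>0,
\]
and it depends smoothly on $x$. Note that $\varphi_1'(0)=1/c$. Define
\begin{equation}\label{E:Lambda}
m(x)=\psi_2'(0),\qquad\lambda(x)=x+\frac1{m(x)}\in\C\cup\{\infty\}.
\end{equation}

\begin{lemma}\label{L:Epstein}
We have $m_{\bar x}\neq0$ and $|m_x-m^2|\le b\,|m_{\bar x}|$ on $D$.
\end{lemma}

\begin{proof}
Vary $x$ with velocity $\dot x\ne0$. Then $v(0)=(0,\dot x)$ and $v^*(0)=(\dot c,0)$, so Lemma \ref{L:Variation} applies, and $\Gamma\ne0$. We compute $v_1'(0)$ in two ways. The definition of $v$ gives $v_1'(0)=-(\dot c/c+i\gamma)/c$. The identity $(\psi\cdot v)'(0)=0$ gives $v_1'(0)=-m\dot x/c$. Hence $\dot c/c+i\gamma=m\dot x$, and
\[
\Gamma=(\dot m-i\gamma m)\dot x+\dot c\,v_1'(0)=\dot x(\dot m-m^2\dot x)=m_{\bar x}|\dot x|^2+(m_x-m^2)\dot x^2.
\]
As $\dot x$ runs over the unit circle, $\Gamma$ traces a circle in $\Sigma_b\setminus\{0\}$ with center $m_{\bar x}$ and radius $|m_x-m^2|$.
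\end{proof}

\begin{lemma}\label{L:Proper}
The map $\lambda$ omits $D$, and $\lambda(x)-x\to0$ as $x\to bD$.
\end{lemma}

\begin{proof}
Fix $x$, and let $F(z)\in\D$ be the zero of $\psi(t)\cdot(z-\varphi(t))$ given by Theorem \ref{T:Lempert}. It is a holomorphic function of $z\in\Omega$. For $z=(0,y)$ with $y\in D$, this zero is $t=0$, and the $t$-derivative there is $m(y-x)-1$. The zero is simple, so $y\neq\lambda(x)$. Moreover,
\[
\frac{\dee F}{\dee z_1}(0,y)=\frac{c}{1-m(y-x)}.
\]
Apply the Cauchy estimate to $F$ at one fixed point $(0,y)$. This gives $c(x)\le C(1+|m(x)|)$, with $C$ independent of $x$. So it suffices to show that $c(x)\to\infty$ as $x$ tends to a point $x_0\in bD$.

Put $p=(0,x_0)$ and $L(z)=\dee\rho(p)\cdot(p-z)$. By \eqref{E:Quadratic}, the function $h=c_\cs z_1^2/L$ has modulus at most $1$ on $\Omega$. The coefficient of $t^2$ in $h\circ\varphi$ is $c_\cs/(c^2L(0,x))$. Thus $c(x)^2\ge c_\cs/|L(0,x)|\to\infty$.
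\end{proof}

\subsection{Proof of Theorem \ref{T:Sections}}\label{SS:ProofSections}
First keep the assumptions made above. Where $m\neq0$,
\[
d\lambda=-m^{-2}\big(m_{\bar x}\,d\bar x+(m_x-m^2)\,dx\big).
\]
Near a zero of $m$, the differential of $1/(\lambda-y)$, with $y\in D$ fixed, is a nonzero multiple of the same bracket. By Lemma \ref{L:Epstein}, $\lambda$ is an orientation-reversing local diffeomorphism with dilatation at most $K=(1+b)/(1-b)$. Its image is open and omits $D$, so it lies in the exterior $D'$ of $\overline D$ in the Riemann sphere. By Lemma \ref{L:Proper}, the map $\lambda\colon D\to D'$ is proper and extends by the identity on $bD$. It is therefore a covering of a simply connected domain, and so a homeomorphism. The map equal to $\lambda$ on $\overline D$ and to $\lambda^{-1}$ on $D'$ is a $K$-quasiconformal reflection.

Now let $n=2$ and let $\cs$ be smooth. Approximate it in $C^2$ by real-analytic hypersurfaces. The invariants converge, and so do the sections by a given line, by transversality. The reflections form a normal family, and a limit is a $K$-quasiconformal reflection in $bD$.

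If $n>2$, choose a complex $2$-plane containing the given line. Since the plane meets $\Omega$, it is transverse to $\cs$. It cuts $\cs$ in a strongly $\C$-convex hypersurface whose invariant is at most $\beta_\cs$, and the two-dimensional case applies. The statement for $E$ follows from Lemma \ref{L:DualBeta}. \qed

\begin{remark}
For $\Omega=\{|z_1|^2<u(z_2)\}$ the discs used above are the discs $z_2=x$, and $m=-\dee\log u/\dee x$. Lemma \ref{L:Epstein} is then the hypothesis of Epstein's criterion, and \eqref{E:Lambda} is his reflection. $\lozenge$
\end{remark}

\begin{remark}
The constant $K$ must blow up as $\beta_\cs\to1$. After rescaling, suitable sections that are nearly tangent at $p$ converge to an ellipse with axis ratio $\sqrt{(1+\beta(p))/(1-\beta(p))}$. $\lozenge$
\end{remark}

\section{Projective frames on a quasiball}\label{S:Frames}

In this section and the next, $\Omega\subset\CP^n$ is a $K$-quasiball. Constants depend only on $n$ and $K$ unless a further dependence is shown. We use two consequences of Definition \ref{D:Quasiball} repeatedly. Regard each $z\in\Omega$ as a hyperplane $z^\perp$ in the dual space. Then $z^\perp$ misses $\overline E$. Also, an open set that misses every $z^\perp$ lies in $E$. The same statements hold with $\Omega$ and $E$ exchanged. We fix affine coordinates $z,w$ in which $\Omega$ and $E$ are bounded and contain $0$.

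\subsection{Normalization}

\begin{proposition}\label{P:Frame}
There is $R=R(n,K)$ with the following property. For each $z\in\Omega$ there is $A\in SL(n+1,\C)$ such that, in the coordinates \eqref{E:Frame}, the point $z$ is $x=0$ and
\begin{equation}\label{E:Normal}
B_1\subset\Omega\subset B_R,\qquad B_{1/R}\subset E\subset B_1.
\end{equation}
\end{proposition}

We call such a matrix $A$ a \emph{frame at $z$}. The \emph{depth} of a point of $\Omega$ or $E$ in a frame is its Euclidean distance to the boundary in the coordinates $x$ or $y$.

\begin{proof}
Send $z^\perp$ to infinity, so that $E$ is bounded. Choose $n+1$ points of $E$ for which the determinant of the $n$ edge vectors from the first point has at least half its largest possible modulus. Make these points $0,e_1,\dots,e_n$ by an affine map. Then every coordinate has modulus at most $2$ on $E$.

Let $E_j=E\cap\operatorname{span}(e_1,\dots,e_j)$. For $y\in E_{j-1}$, the set of $t$ with $e_j+t(y-e_j)\in E$ is a $K$-quasidisc containing $0$ and $1$. By (Q1), its part in $\{|t|\ge c\}$ has area at least $c$, for some $c>0$. The map $(y,t)\mapsto e_j+t(y-e_j)$ is injective for $t\neq0$ and has real Jacobian $|t|^{2j-2}$. So $\vol_{2j}E_j\ge c'\vol_{2j-2}E_{j-1}$. By induction, $\vol E\ge c''$.

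Fix a coordinate direction. By (Q2) and Fubini's theorem, the points of $E$ within $\epsilon$ of the boundary along that direction have volume tending to $0$ with $\epsilon$, uniformly. Hence, for some $\epsilon=\epsilon(n,K)$, there is a point $y_0\in E$ such that $E$ contains all $n$ coordinate discs of radius $\epsilon$ centered at $y_0$. An affine function that equals $1$ at $y_0$ and has no zero on these discs has partial derivatives of modulus at most $1/\epsilon$. So it has no zero within $\epsilon/\sqrt n$ of $y_0$. It follows that $E$ contains the ball of radius $\epsilon/\sqrt n$ about $y_0$.

Translating and dilating, we obtain $B_{1/R}\subset E\subset B_1$. The inclusions for $\Omega=\operatorname{int}E^*$ follow by duality. Finally we scale the matrix to have determinant $1$.
\end{proof}

\begin{lemma}\label{L:Transition}
Suppose that some point of $\Omega$, or of $E$, has depth at least $\epsilon$ in each of two frames $A$ and $A'$. Then $A^{-1}A'$ and its inverse have norm at most $C(\epsilon)$.
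\end{lemma}

\begin{proof}
The two cases are alike, and we treat $\Omega$. Translate both coordinate systems so that the point is $0$. This multiplies the transition matrix by bounded matrices of determinant $1$. The transition map becomes $x\mapsto Nx/(1+\ell\cdot x)$. Both it and its inverse send $B_\epsilon$ into $B_{2R}$. So $|\ell|\le1/\epsilon$, and by the Cauchy estimates $\norm N$ and $\norm{N^{-1}}$ are at most $2R/\epsilon$. The remaining scalar factor is fixed by the determinant.
\end{proof}

\subsection{A partition of unity}
Let $\mathfrak m$ be the Carath\'eodory distance of $\Omega$, in the form $\mathfrak m(z,z')=\sup\{|f(z')|\}$ over holomorphic $f\colon\Omega\to\D$ with $f(z)=0$. In a frame at $z$, \eqref{E:Normal} gives $|x|/R\le\mathfrak m(z,x)\le|x|$.

Choose a maximal set of points $z_j$ with mutual distances at least $1/(4R)$, and a frame $A_j$ at each of them. Denote the coordinates of this frame by $x^j,y^j$. The sets $\{|x^j|<1/4\}$ cover $\Omega$, and the sets $\{|x^j|<1/(8R)\}$ are pairwise disjoint. Put
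\[
U_j=\{|x^j|<1/2\},\qquad E_j(\epsilon)=\{w\in E:\text{ $w$ has depth at least $\epsilon$ in }A_j\},
\]
and let $W_j=(1,0)A_j^{-1}$, which represents the hyperplane $y^j=0$. Call $i$ and $j$ \emph{neighbors} if $U_i\cap U_j\neq\emptyset$.

\begin{lemma}\label{L:Partition}
\leavevmode
\begin{enumerate}[\upshape(a)]
\item Each index has at most $C$ neighbors. For each $\epsilon>0$, no point lies in more than $C(\epsilon)$ of the sets $E_j(\epsilon)$.
\item There is $\epsilon_0>0$ such that $[W_j]\in E_i(\epsilon_0)$ whenever $i$ and $j$ are neighbors.
\item There is a smooth, locally finite partition of unity $\{\chi_j\}$ on $\Omega$ with $\supp\chi_j\subset U_j$, such that $|d\chi_j|\le C$ on $U_i$ in the coordinates $x^i$, for all $i$ and $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $i$, and consider the indices $j$ for which $A_i^{-1}A_j$ has norm at most $M$. The Jacobian of the transition from $x^j$ to $x^i$ is bounded below on $B_1$ in terms of $M$. So the disjoint sets $\{|x^j|<1/(8R)\}$ have volume at least $c(M)$ in the coordinates $x^i$. They all lie in $B_R$, so there are at most $C(M)$ such indices. With Lemma \ref{L:Transition}, this proves (a).

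For neighbors, the transition matrices are bounded. So a ball of fixed radius about $[W_j]$ in the coordinates $y^i$ is mapped into $\{|y^j|<1/R\}\subset E$. This is (b).

For (c), take $\eta\in C_c^\infty(B_{1/2})$ with $\eta\ge0$ and $\eta=1$ on $B_{1/4}$. Set $\chi_j=\eta(x^j)/\sum_k\eta(x^k)$. The transition from $x^i$ to $x^j$ maps $B_1$ into $B_R$, so its derivative is bounded on $B_{1/2}$.
\end{proof}

\subsection{An estimate for partial fractions}
Fix a frame, and let $E(\epsilon)$ be the set of points of $E$ with depth at least $\epsilon$ in it.

\begin{lemma}\label{L:Path}
For each $\epsilon>0$ there is $\epsilon'>0$ such that the following holds. For any $y_0,y_1\in E(\epsilon)$ there is a path from $0$ to $1$ in $\C$, of length at most $C(\epsilon)$, along which $y_0+t(y_1-y_0)\in E(\epsilon')$.
\end{lemma}

\begin{proof}
If $|y_1-y_0|<\epsilon/2$, use the segment. Otherwise, let $D$ be the section of $E$ by the line through $y_0$ and $y_1$. By (Q3), these points are joined by a path of length at most $C$ that stays at distance $c\epsilon$ from the boundary of $D$ within the line. It remains to bound its depth in $E$, which is its least distance to the hyperplanes $z^\perp$, $z\in\Omega$.

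Write such a hyperplane as $\{L=0\}$, where $L$ is affine with linear part of norm $1$. Then $|L(y_0)|\ge\epsilon$. If $|L(y_0)|>3$, then $|L|>1$ on $E$. Otherwise $\log(5/|L|)$ is a positive harmonic function on $D$, and it is at most $\log(5/\epsilon)$ at $y_0$. Harnack's inequality bounds it along the path.
\end{proof}

For $W_0,\dots,W_n$ representing points of $E$, put
\begin{equation}\label{E:Fraction}
\mathcal R(W_0,\dots,W_n)(z)=\frac{\det(W_0,\dots,W_n)}{(W_0\cdot Z)\cdots(W_n\cdot Z)}.
\end{equation}
This is a bounded holomorphic function on $\Omega$. It does not change when the $W_k$ are rescaled.

\begin{proposition}\label{P:Kergin}
There is $\epsilon_1>0$ such that, whenever $[W_0],\dots,[W_n]\in E(\epsilon_0)$ and $\mu\in A^2(\Omega)'$,
\[
\big|\mu\big(\mathcal R(W_0,\dots,W_n)\big)\big|\le C\norm{\FF\mu}_{L^2(E(\epsilon_1))}.
\]
\end{proposition}

\begin{proof}
We may take $W_k=W(y_k)$, with $W(y)$ as in \eqref{E:Frame}. Then $|y_k|<1$, so the determinant is bounded. For $0\le k\le n$ and $y\in E$, let
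\[
G_k(y)=\mu\Big((W_0\cdot Z)^{-1}\cdots(W_{k-1}\cdot Z)^{-1}\,(W(y)\cdot Z)^{-(n+1-k)}\Big).
\]
We must estimate $G_n(y_n)$. By \eqref{E:NewF}, $G_0$ is a constant multiple of $\FF\mu$ written in the frame. For $l\ge1$ and nonzero numbers $a,a'$,
\[
l\int_0^1\frac{t^{l-1}\,dt}{(a+t(a'-a))^{l+1}}=\frac1{a\,a'^{\,l}}
\]
along any path avoiding the pole, since the left side has the primitive $t^l/\big(a(a+t(a'-a))^l\big)$. As $W(y)$ is affine in $y$, it follows that
\[
G_{k+1}(y)=(n-k)\int_0^1t^{n-k-1}G_k\big(y_k+t(y-y_k)\big)\,dt
\]
along any path on which the argument of $G_k$ stays in $E$. By Lemma \ref{L:Path}, for $\epsilon\le\epsilon_0$ we have
\[
\sup_{E(\epsilon)}|G_{k+1}|\le C(\epsilon)\sup_{E(\epsilon')}|G_k|.
\]
Apply this $n$ times, and then use the mean value inequality for $G_0$.
\end{proof}

\section{Inversion of the Fantappi\`e transform}\label{S:Inversion}

\subsection{A reproducing formula}
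For a multi-index $J=(j_0,\dots,j_n)$ and $f\in A^2(\Omega)$, put
\[
\mathcal R_J=\mathcal R(W_{j_0},\dots,W_{j_n}),\qquad
c_J(f)=\int_\Omega f\,\chi_{j_0}\,d\chi_{j_1}\w\cdots\w d\chi_{j_n}\w dz.
\]
The coefficient $c_J(f)$ vanishes unless $j_1,\dots,j_n$ are all neighbors of $j_0$. The $L^2$ norm of the form $f\,dz$ does not depend on coordinates. Computing in the frame $A_{j_0}$ and using Lemma \ref{L:Partition}(c), we get
\begin{equation}\label{E:Coeff}
|c_J(f)|\le C\norm f_{L^2(U_{j_0})}.
\end{equation}

\begin{proposition}\label{P:Reproduce}
There is a constant $\gamma_n$, depending only on $n$, such that
\[
f(a)=\gamma_n\sum_Jc_J(f)\,\mathcal R_J(a)\qquad\text{for all }f\in A^2(\Omega),\ a\in\Omega.
\]
The series converges absolutely.
\end{proposition}

\begin{proof}
Fix $a$ and put $Z_a=(1,a)$. Define a row vector $\Theta$ and a map $q\colon\Omega\to\C^n$ by
\[
\Theta=\sum_j\chi_j\frac{W_j}{W_j\cdot Z_a}=(1+q\cdot a,\,-q).
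\]
The second equality makes sense because $\Theta\cdot Z_a=1$. Put
\[
G=\Theta\cdot Z=1-q\cdot(z-a),\qquad
\omega=\sum_k(-1)^{k-1}q_k\,dq_1\w\cdots\widehat{dq_k}\cdots\w dq_n.
\]
With $e=(1,0,\dots,0)$, elementary column operations give
\begin{equation}\label{E:Dets}
\omega=\pm\frac{\det(e,\Theta,d\Theta,\dots,d\Theta)}{(n-1)!},\qquad
d\omega=\pm\frac{\det(\Theta,d\Theta,\dots,d\Theta)}{(n-1)!}.
\end{equation}

\emph{Step 1: estimates on $U_j$.} Let $\tau_j=|W_j\cdot Z_a|^{-1}$, and let $x_a$ be the coordinate of $a$ in the frame $A_j$. In that frame, $|W(y)\cdot Z_a|=\tau_j^{-1}|1-x_a\cdot y|$. By \eqref{E:NewF}, $|\FF\delta_a|\ge c\,\tau_j^{n+1}$ on $\{|y|<1/(2R)\}$. This ball lies in $E_j(1/(2R))$. So Lemma \ref{L:Partition}(a) and Proposition \ref{P:Contraction} give
\begin{equation}\label{E:Tau}
\sum_j\tau_j^{2n+2}\le C\norm{\FF\delta_a}^2<\infty.
\end{equation}

If $y$ has depth at least $\epsilon_0$, then $|1-x_a\cdot y|\ge\epsilon_0|x_a|$, because the hyperplane $a^\perp$ misses $E$. Also $|1-x_a\cdot y|\ge1-|x_a|$. Hence $|1-x_a\cdot y|\ge\epsilon_0/2$. By Lemma \ref{L:Partition}, the row vector $\Theta A_j$ and its first derivatives in $x^j$ are therefore at most $C\tau_j$ on $U_j$.

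Write $Z=sA_j(1,x)$, as in \eqref{E:Frame}. Then $|G|\le C|s|\tau_j$ on $U_j$. The hyperplane $e$ misses $\Omega\supset B_1$, so $eA_j=e_0(1,-y_e)$ with $|y_e|\le1$. From $1=e\cdot Z=se_0(1-x\cdot y_e)$ we get $|s|\,|eA_j|\le C$ on $U_j$. Since $\det A_j=1$, it follows from \eqref{E:Dets} that
\begin{equation}\label{E:Forms}
|G\,\omega|+|d\omega|\le C\tau_j^{n+1}\qquad\text{on }U_j,\text{ in the coordinates }x^j.
\end{equation}
Finally, $s^{n+1}$ is the Jacobian of the map $x\mapsto z$. By the mean value inequality, $|s|^{2n+2}\le C\vol\Omega$ on $U_j$. Together with \eqref{E:Tau}, this shows that $\sup_{U_j}|G|\to0$ as $j\to\infty$.

\emph{Step 2: the formula.} Let $\chi=\sum_{j\le N}\chi_j$. Then $d\chi$ is supported in $\bigcup_{j>N}U_j$, and it is bounded on each $U_j$ in the coordinates $x^j$. For large $N$, we have $\chi=1$ near $a$, and $|G|<1/2$ on $\supp d\chi$. Apply the Cauchy--Fantappi\`e formula \cite[Chapter IV]{Ran}, with section $q$, on the regular level sets of $\chi$, and integrate over the levels. This gives
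\[
f(a)=\gamma'_n\int_\Omega\frac{f\,d\chi\w\omega\w dz}{(1-G)^n}.
\]
By \eqref{E:Forms}, replacing the denominator by $1$ changes the right side by at most
\[
C\sum_{j>N}\tau_j^{n+1}\norm f_{L^2(U_j)}.
\]
This tends to $0$, by \eqref{E:Tau} and the bounded overlap of the $U_j$. The form $f\,dz$ is closed, so Stokes' theorem now yields
\[
f(a)=-\gamma_n'\lim_{N\to\infty}\int_\Omega\chi\,f\,d\omega\w dz=-\gamma'_n\int_\Omega f\,d\omega\w dz.
\]
The last integral converges absolutely, again by \eqref{E:Tau} and \eqref{E:Forms}. Expanding the second determinant in \eqref{E:Dets} gives the stated series. It converges absolutely by \eqref{E:Coeff} and \eqref{E:Tau}, since $|\mathcal R_J(a)|\le C\tau_{j_0}^{n+1}$ for the terms that occur.
\end{proof}

\subsection{Proof of Theorem \ref{T:Quasiball}}
The bound $\norm\FF\le1$ is Proposition \ref{P:Contraction}. Let $\mu$ be a finite linear combination of point evaluations, and let $f\in A^2(\Omega)$. Apply $\mu$ to the series in Proposition \ref{P:Reproduce}. By Lemma \ref{L:Partition}(b), we may estimate $\mu(\mathcal R_J)$ by Proposition \ref{P:Kergin} in the frame $A_{j_0}$. With \eqref{E:Coeff} and Lemma \ref{L:Partition}(a), we find
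\[
|\mu(f)|\le C\sum_j\norm f_{L^2(U_j)}\norm{\FF\mu}_{L^2(E_j(\epsilon_1))}\le C\norm f\norm{\FF\mu}.
\]
Such functionals are dense in $A^2(\Omega)'$, and $\FF$ is continuous. Therefore
\begin{equation}\label{E:Below}
\norm\mu\le C\norm{\FF\mu}\qquad\text{for all }\mu\in A^2(\Omega)'.
\end{equation}

In particular $\FF$ has closed range. Suppose that $h\in A^2(E)$ is orthogonal to the range, and let $\nu\in A^2(E)'$ be integration against $\bar h$. Then $\nu(\FF\delta_a)=0$ for all $a\in\Omega$. This says that the Fantappi\`e transform of $\nu$, formed on $E$, vanishes on $\Omega$. Definition \ref{D:Quasiball} is symmetric, so $E$ is a $K$-quasiball with dual domain $\Omega$. Applying \eqref{E:Below} to $E$ gives $h=0$. So $\FF$ is onto. \qed

\subsection{Proof of Theorem \ref{T:Main}}
By Section \ref{SS:Convexity} and Theorem \ref{T:Sections}, $\Omega$ is a $K$-quasiball with $K=(1+\beta_\cs)/(1-\beta_\cs)$. Theorem \ref{T:Quasiball} gives the isomorphism and the upper bounds. Proposition \ref{P:Lower} gives the lower bound. \qed

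\begin{remark}
The proof has two geometric consequences. First, every point of $\Omega$ can be sent to $0$ by a projective map after which $B_1\subset\Omega\subset B_R$, with $R$ depending only on $n$ and $\beta_\cs$. Second, by \eqref{E:Ratio},
\[
\vol\Omega_z^*\ \le\ v_n^2\,k_\Omega(z)\ \le\ C(n,\beta_\cs)^2\vol\Omega^*_z\qquad\text{for all }z\in\Omega.
\]
For $n=1$, the first of these inequalities follows from the classical area theorem. $\lozenge$
\end{remark}

\section{The Leray transform and surface measure}\label{S:Leray}

We prove Theorem \ref{T:Leray} by alternating two local modifications. The first increases area but may increase $\beta$. The second, a lamination of the kind used in convex integration, makes $\beta$ small again on most of the area.

\subsection{Two modifications of the models}
Use coordinates $(u,v)\in\C^2$ and write $x=\re v$. Let $\mathsf B$ be the box $\{|\re u|,|\im u|,|x|\le1\}$. For $f\in C_c^\infty(\operatorname{int}\mathsf B)$, consider the graph
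\[
M(\beta,f)=\big\{\im v=(1+\beta)(\re u)^2+(1-\beta)(\im u)^2+f(u,x)\big\}.
\]
Its invariant depends continuously on the $2$-jet of the right side. Suppose that at some point all derivatives of order at most two involving $x$ vanish, and that the real Hessian in $u$ has eigenvalues $\lambda_1\ge\lambda_2>0$. Then the invariant there is $(\lambda_1-\lambda_2)/(\lambda_1+\lambda_2)$.

\emph{First modification.} Choose $f_1\neq0$ so small in $C^2$ that $M(\beta,f_1)$ is strongly $\C$-convex, with invariant below $1/2$, for all $\beta\le1/4$. The mean of $\sqrt{1+(\dee_xf_1)^2}$ over $\mathsf B$ is $1+3c$ for some $c>0$. We may assume that $c<1/4$.

\emph{Second modification.} Choose a smooth $1$-periodic function $g$ with $g''\ge-1$, such that $g''=-1$ on an open set occupying more than $1-c/2$ of each period. Choose $\chi\in C_c^\infty(\operatorname{int}\mathsf B)$ with $0\le\chi\le1$, such that $\chi=1$ on an open set occupying more than $1-c/2$ of $\mathsf B$. For $\beta\le1/2$ and a large integer $N$, put
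\[
f_2=4\beta N^{-2}g(N\re u)\,\chi(u,x).
\]
Up to $O(1/N)$, the derivatives involving $x$ vanish, and the Hessian in $u$ is diagonal with entries
\[
2(1+\beta)+4\beta\chi\,g''(N\re u)\qquad\text{and}\qquad2(1-\beta).
\]
Both entries lie in $[1,\,3+2\max g'']$, and they are equal where $\chi=1$ and $g''=-1$. Thus we can fix $N$ and $\beta_*\in(1/2,1)$ so that the following holds for all $\beta\le1/2$. The graph $M(\beta,f_2)$ is strongly $\C$-convex with invariant below $\beta_*$, and its invariant is below $1/4$ over an open set occupying more than $1-c$ of $\mathsf B$.

\subsection{Proof of Theorem \ref{T:Leray}}
Let $\cs\subset\C^2$ be smooth, compact and strongly $\C$-convex, and let $p\in\cs$. Choose unitary affine coordinates at $p$ and rescale the first one, so that near $p$ the hypersurface is
\[
\im z_2=|z_1|^2+\beta(p)\re z_1^2+O\big(|z_1|^3+|z_1||\re z_2|+|\re z_2|^2\big).
\]
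Let $\mathsf B(p,t)$ be the part of $\cs$ near $p$ on which $(z_1/t,\re z_2/t^2)\in\mathsf B$. Move each of its points by $t^2f(z_1/t,\re z_2/t^2)$ along the inner normal of $\cs$, where $f$ is $f_1$ or $f_2$.

Apply the dilation $(z_1,z_2)\mapsto(z_1/t,z_2/t^2)$, which does not change the invariant. As $t\to0$, the modified piece converges in $C^2$ to the corresponding part of $M(\beta(p),f)$. So for small $t$, the bounds on the invariant found above hold on the modified piece. In the original coordinates, the ratio of the new area element to the old one is $\sqrt{1+(\dee_xf)^2}+o(1)$.

The sets $\mathsf B(p,t)$ are comparable to the balls of radius $t$ for the Carnot--Carath\'eodory metric of $\cs$, and area is a doubling measure for this metric. By the Vitali covering theorem \cite{Hei}, any open subset of $\cs$ is covered, up to an arbitrarily small area, by finitely many disjoint boxes that it contains, with parameters $t$ as small as we like. Modifying all of these boxes gives a normal graph over $\cs$. It is again smooth, embedded and strongly $\C$-convex.

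Suppose that $\beta_\cs\le\beta_*$, and that the invariant is below $1/4$ on an open set $U\subset\cs$. Applying the first modification in $U$ produces an open set on which the invariant is below $1/2$. Applying the second modification in that set produces an open set $U'$ on which the invariant is below $1/4$. The new hypersurface has invariant at most $\beta_*$ everywhere. Since $(1+3c)(1-c)>1+c$, we can arrange that
\[
\operatorname{area}U'\ge(1+c)\operatorname{area}U.
\]

Start with the unit sphere and a small cap $U_0$ about $(-1,0)$, and iterate, keeping the total displacement small. This produces hypersurfaces $\cs_k$ with $\beta_{\cs_k}\le\beta_*$. They contain open sets $U_k$, lying in a fixed small neighborhood of $(-1,0)$, whose areas tend to infinity.

All the $\cs_k$ contain a fixed cap of the unit sphere about $(1,0)$. Let $h\ge0$ be a nonzero smooth function supported in a small part of that cap. Its norm in $L^2(\cs_k)$ does not depend on $k$. Neither does the function
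\[
\bm L_{\cs_k}h(z)=\frac1{2\pi^2}\int\frac{h(\zeta)\,d\sigma(\zeta)}{(1-z\cdot\bar\zeta)^2}.
\]
For $z$ near $(-1,0)$ the kernel has real part at least $1/8$. So $|\bm L_{\cs_k}h|$ is bounded below on $U_k$, uniformly in $k$. Hence $\norm{\bm L_{\cs_k}}\ge c'(\operatorname{area}U_k)^{1/2}\to\infty$. \qed

\begin{thebibliography}{99}

\bibitem{And} M. Andersson, Cauchy--Fantappi\`e--Leray formulas with local sections and the inverse Fantappi\`e transform, \emph{Bull. Soc. Math. France} 120 (1992).

\bibitem{APS} M. Andersson, M. Passare and R. Sigurdsson, \emph{Complex Convexity and Analytic Functionals}, Birkh\"auser, 2004.

\bibitem{Bar16} D. E. Barrett, Holomorphic projection and duality for domains in complex projective space, \emph{Trans. Amer. Math. Soc.} 368 (2016).

\bibitem{BE20} D. E. Barrett and L. D. Edholm, The Leray transform: factorization, dual $CR$ structures, and model hypersurfaces in $\CP^2$, \emph{Adv. Math.} 364 (2020), 107012.

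\bibitem{BE24} D. E. Barrett and L. D. Edholm, High frequency behavior of the Leray transform: model hypersurfaces and projective duality, \emph{Indiana Univ. Math. J.} (2024); arXiv:2111.13954.

\bibitem{Bers} L. Bers, A non-standard integral equation with applications to quasiconformal mappings, \emph{Acta Math.} 116 (1966).

\bibitem{Cha} A. Chatterjee, Dual realizations of Bergman spaces on strongly convex domains, preprint, 2025.

\bibitem{ES} L. D. Edholm and Y. Shelah, The Leray transform: distinguished measures, symmetries and polygamma inequalities, arXiv:2401.17490.

\bibitem{Eps} C. L. Epstein, The hyperbolic Gauss map and quasiconformal reflections, \emph{J. Reine Angew. Math.} 372 (1986).

\bibitem{GH} F. W. Gehring and K. Hag, \emph{The Ubiquitous Quasidisk}, Amer. Math. Soc., 2012.

\bibitem{GGV} I. M. Gelfand, M. I. Graev and N. Ya. Vilenkin, \emph{Generalized Functions}, Vol. 5, Academic Press, 1966.

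\bibitem{Hei} J. Heinonen, \emph{Lectures on Analysis on Metric Spaces}, Springer, 2001.

\bibitem{Hor} L. H\"ormander, $L^2$ estimates and existence theorems for the $\bar\partial$ operator, \emph{Acta Math.} 113 (1965).

\bibitem{KW} \L. Kosi\'nski and T. Warszawski, Lempert theorem for strongly linearly convex domains, \emph{Ann. Polon. Math.} 107 (2013).

\bibitem{LS14} L. Lanzani and E. M. Stein, The Cauchy integral in $\C^n$ for domains with minimal smoothness, \emph{Adv. Math.} 264 (2014).

\bibitem{Lem81} L. Lempert, La m\'etrique de Kobayashi et la repr\'esentation des domaines sur la boule, \emph{Bull. Soc. Math. France} 109 (1981), 427--474.

\bibitem{Lem84} L. Lempert, Intrinsic distances and holomorphic retracts, in \emph{Complex Analysis and Applications '81}, Sofia, 1984, 341--364.

\bibitem{Lin} N. Lindholm, A Paley--Wiener theorem for convex sets in $\C^n$, \emph{Bull. Sci. Math.} 126 (2002).

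\bibitem{Mer} S. A. Merenkov, On the Cauchy transform of the Bergman space, \emph{Mat. Fiz. Anal. Geom.} 7 (2000).

\bibitem{NY} V. V. Napalkov, Jr. and R. S. Yulmukhametov, On the Hilbert transform in the Bergman space, \emph{Math. Notes} 70 (2001).

\bibitem{Ran} R. M. Range, \emph{Holomorphic Functions and Integral Representations in Several Complex Variables}, Springer, 1986.

\end{thebibliography}

\end{document}
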